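\documentclass[abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{^\circ}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{On Increasing-Chord Drawings of Triangulations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path in a straight-line drawing has \emph{increasing chords} if
$|bc|\le|ad|$ whenever the points $a,b,c,d$ lie on it in this order. A
drawing is increasing-chord if it offers such a path between any two
vertices. N\"ollenburg, Prutkin, and Rutter proved that planar
triangulations have increasing-chord drawings, in which edges may cross.

We give a short, self-contained proof of this result and of the theorem
on binary cactuses from which they derived it. We ask for more, namely
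that any three vertices of a path form an obtuse angle at the middle
one. By continuity, this property survives when a tiny fan is attached
at an extreme vertex of the drawing, and this single step suffices for
both theorems.
\end{abstract}

\section{Introduction}

Readers who look for a route in a graph drawing tend to follow edges
that point toward their target~\cite{heh}. Several drawing conventions
guarantee that such routes exist. In a \emph{greedy} drawing~\cite{rao},
every step of a suitable $st$-path reduces the distance to~$t$. Leighton
and Moitra~\cite{lm} and Angelini et al.~\cite{afg} showed that all
3-connected planar graphs have greedy drawings, and Da Lozzo et
al.~\cite{ddf} later made these drawings planar. In a \emph{strongly
monotone} drawing~\cite{acdfp}, some $st$-path advances steadily in the
direction from $s$ to~$t$. Felsner et al.~\cite{fikkms} constructed
planar drawings of this kind for 3-connected planar graphs and for
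trees.

Neither convention limits the length of the path. Alamdari et
al.~\cite{acglp} therefore considered \emph{self-approaching} and
\emph{increasing-chord} paths, whose length is within a constant factor
of the distance between their ends~\cite{ikl,rote}. They asked whether
planar triangulations can be drawn with such paths between all pairs of
vertices.

N\"ollenburg, Prutkin, and Rutter~\cite{npr} gave a positive answer, and
theirs is the only proof we know. It first invokes a theorem of Angelini
et al.~\cite{afg}, by which every triangulation is spanned by a
downward-triangulated binary cactus. It then draws the cactus
recursively. The subcactuses are confined to narrow cones, and each cone
is cut down to a quadrilateral by halfplanes that come from its
neighbors. Finally, paths consisting of a descending, a sideways, and an
ascending part are checked against these regions.

\paragraph{Contribution.}
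We reprove the main result of~\cite{npr} (Theorem~1 and Corollary~1
there) from first principles.
\begin{enumerate}
\item We replace increasing chords by a stronger condition on triples of
  vertices, which is symmetric and stable under perturbation
  (Sect.~\ref{sec:prelim}). We show that it is preserved when one fan is
  added to a drawing (Sect.~\ref{sec:fan}). Every new path is an old
  path plus one edge, or runs along a circular arc. Hence no regions
  have to be reserved and no angles or scaling factors computed.
\item Repeating this step draws every downward-triangulated binary
  cactus, with the same control over edge directions as in~\cite{npr}
  (Sect.~\ref{sec:cactus}). It also draws every triangulation directly,
  without the spanning theorem of~\cite{afg} (Sect.~\ref{sec:triang}).
\end{enumerate}

Several ingredients are borrowed. Fans are drawn on circular arcs
in~\cite{npr}, following the greedy constructions of~\cite{afg,lm}. The
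closest precedent for our induction is the strongly monotone tree
drawing of Felsner et al.~\cite[Theorem~2]{fikkms}. They keep all leaves
at corners of the convex hull and put the children of a leaf on a small
arc around it. We use that scheme with a different invariant, which is
strong enough to give increasing chords. The order in which we process a
triangulation is the reverse of a canonical ordering of de Fraysseix,
Pach, and Pollack~\cite{fpp}; we include the few lines that justify it.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple. A \emph{drawing} places the vertices at
distinct points of~$\mathbb R^2$ and represents the edges by segments,
which may cross. We identify vertices with their points and write
$\ip{\cdot}{\cdot}$ for the inner product. A path is
\emph{self-approaching} if $|ac|\ge|bc|$ for all points $a,b,c$ that lie
on it in this order. If the path and its reverse are both
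self-approaching, then it has increasing chords, since
$|bc|\le|ac|\le|ad|$.

We call a path $(v_1,\dots,v_m)$ \emph{obtuse} if
\[
  \ip{v_j-v_i}{v_k-v_j}>0 \qquad\text{for all } i<j<k,
\]
that is, if all angles $\angle v_iv_jv_k$ exceed~$90\dg$. Paths with at
most two vertices are obtuse, and so is the reverse of an obtuse path. A
drawing is \emph{obtuse} if any two vertices are joined by an obtuse
path.

\begin{lemma}
\label{lem:obtuse}
Obtuse paths have increasing chords.
\end{lemma}
\begin{proof}
By symmetry, we only need to show that an obtuse path $(v_1,\dots,v_m)$
is self-approaching. Let a point $a$ move along the edge $v_iv_{i+1}$
with velocity $e=v_{i+1}-v_i$, and let $c$ be a fixed later point of the
path. The derivative of $|ac|^2$ is $-2\ip{e}{c-a}$, so we need
$\ip{e}{c-a}\ge0$. This is clear if $c$ is on the same edge. Otherwise,
$c$ is a convex combination of vertices $v_k$ with $k\ge i+1$, each of
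which satisfies $\ip{e}{v_k-v_{i+1}}\ge0$. Thus
$\ip{e}{c-a}\ge\ip{e}{v_{i+1}-a}\ge0$.
\end{proof}

To \emph{attach a fan} $w_1,\dots,w_k$ at a vertex $v$, where $k\ge1$,
is to add the new vertices $w_1,\dots,w_k$, the path $(w_1,\dots,w_k)$,
and all edges~$vw_i$. We call $v$ the \emph{root} of the fan.

The next notion is needed only in Sect.~\ref{sec:cactus}. Consider a
connected graph in which every cutvertex belongs to exactly two blocks.
Root its block-cutvertex tree at a block~$\nu$, and let $r(\nu)$ be a
non-cutvertex in~$\nu$. For any other block~$\mu$, let $r(\mu)$ be the
cutvertex that $\mu$ shares with its parent block. The graph is a
\emph{downward-triangulated binary cactus}~\cite{npr} if each block
$\mu$ is a fan with root~$r(\mu)$. Listing parents before children, we
can build it from the single vertex $r(\nu)$ by attaching fans. At most
one fan is attached at each vertex, because $r(\nu)$ lies in one block
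only and no vertex lies in three.

\section{Graphs with Obtuse Drawings}
\label{sec:main}

Fix $0\dg<\eps<90\dg$, and let $D$ be the open arc of unit vectors whose
angle with the vertical vector $(0,1)$ is less than~$\eps/2$. A vector
$u\in D$ \emph{exposes} a vertex $v$ of a drawing if $\ip{u}{v-q}>0$ for
every other vertex~$q$. A vertex that is exposed by some $u\in D$ is a
\emph{peak}.

\subsection{Attaching one fan}
\label{sec:fan}

The following lemma is the only place where we construct anything
geometric.

\begin{lemma}
\label{lem:fan}
Let $v$ be a peak of an obtuse drawing, and attach a fan $w_1,\dots,w_k$
at~$v$. The new vertices can be placed so that the drawing remains
obtuse, each $w_i-v$ has its direction in~$D$, each $w_i$ is a peak, and
all old peaks other than $v$ remain peaks.
\end{lemma}
\begin{proof}
The vectors exposing $v$ form a nonempty open subset of~$D$. Pick $k$
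distinct ones, number them $u_1,\dots,u_k$ in their order along~$D$, and
set
\[
  w_i=v+\delta u_i
\]
for a small $\delta>0$. Note that $w_i\to v$ as $\delta\to0$.

\emph{Peaks.} For every old vertex $q$, including~$v$, and every
$j\ne i$, we have
\[
  \ip{u_i}{w_i-q}=\delta+\ip{u_i}{v-q}>0,\qquad
  \ip{u_i}{w_i-w_j}=\delta\,(1-\ip{u_i}{u_j})>0 .
\]
So all vertices are at distinct points, and $u_i$ exposes~$w_i$. For
each old peak $q\neq v$, fix a vector $u$ that exposed it. Then
$\ip{u}{q-w_i}\to\ip{u}{q-v}>0$, so $u$ still exposes $q$ if $\delta$ is
small.

\emph{Paths.} Two old vertices keep their obtuse path. Two new vertices
are joined by a subpath of $(w_1,\dots,w_k)$. It is obtuse by the
inscribed angle theorem, since its vertices lie in order on an arc
shorter than a semicircle. To join an old vertex $s$ to~$w_i$, fix an
old obtuse $sv$-path and append the edge~$vw_i$. The only new triples
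are $(p,q,w_i)$ with $p$ before $q$ on the old path, and
\begin{align*}
  \ip{q-p}{w_i-q}&=\delta\ip{v-p}{u_i}>0
     &&\text{if $q=v$, as $u_i$ exposed $v$,}\\
  \ip{q-p}{w_i-q}&\to\ip{q-p}{v-q}>0
     &&\text{if $q\ne v$, as the old path is obtuse.}
\end{align*}
We have imposed finitely many conditions, each of which holds for all
sufficiently small~$\delta$. Hence some $\delta>0$ satisfies them all.
\end{proof}

\subsection{Downward-triangulated binary cactuses}
\label{sec:cactus}

\begin{theorem}
\label{thm:cactus}
For every $0\dg<\eps<90\dg$, every downward-triangulated binary cactus
has an obtuse, and hence increasing-chord, drawing with the following
property: for each block $\mu$ and each vertex $w\ne r(\mu)$ of~$\mu$,
the angle between $w-r(\mu)$ and $(0,1)$ is less than~$\eps/2$.
\end{theorem}
\begin{proof}
Draw $r(\nu)$ anywhere; being the only vertex, it is a peak. Attach the
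blocks by Lemma~\ref{lem:fan}, parents before children. The lemma always
applies: each vertex is a peak from its insertion until a fan is
attached at it, and this happens at most once. By
Lemma~\ref{lem:obtuse}, the result is an increasing-chord drawing.
\end{proof}

This drawing is also planar. Indeed, each fan is drawn without
crossings. Apart from its root~$v$, it lies in the open halfplane
$\{p:\ip{u_1}{p-v}>0\}$, which contains no point of the preceding
drawing.

\subsection{Triangulations}
\label{sec:triang}

In a triangulation, we find the fans by shrinking a cycle that encloses
the vertices not yet drawn.

\begin{theorem}
\label{thm:triang}
Every planar triangulation has an obtuse, and hence increasing-chord,
drawing.
\end{theorem}
\begin{proof}
Fix a plane embedding of the triangulation $G$ with outer face~$xyz$.
The words \emph{inside}, \emph{outside}, and \emph{face} refer to this
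embedding, not to the drawing under construction. We maintain a cycle
$C$ through the edge $xy$ and an obtuse drawing of a subgraph of $G$
such that
\begin{quote}
$(\ast)$ the drawn vertices are exactly those on or outside~$C$, and all
vertices of $C$ other than $x$ and $y$ are peaks.
\end{quote}
Initially, $C$ is the triangle $xyz$, drawn with $x=(-1,0)$, $y=(1,0)$,
and $z=(0,1)$.

Suppose that some vertex lies inside~$C$. Let $P$ be the path obtained
from $C$ by deleting the edge~$xy$. A \emph{shortcut} is an edge on or
inside $C$ that joins two non-consecutive vertices of~$P$; for example,
$xy$ is a shortcut. Choose a shortcut whose ends are as close as
possible along~$P$, and a vertex $v$ of $P$ strictly between them. Then
$v\ne x,y$. Moreover, no shortcut ends at~$v$, since it would either
have closer ends than the chosen one or cross it.

Let $v^-,w_1,\dots,w_k,v^+$, with $k\ge0$, be the neighbors of $v$ that
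we meet when turning around $v$ through the inside of~$C$, where $v^-$
and $v^+$ are its neighbors on~$C$. They form a path because all faces
are triangles. As no shortcut ends at~$v$, all $w_i$ are inside $C$ and
thus not yet drawn. If $k\ge1$, we attach the fan $w_1,\dots,w_k$ at the
peak $v$ by Lemma~\ref{lem:fan}.

Now replace $(v^-,v,v^+)$ in $C$ by $(v^-,w_1,\dots,w_k,v^+)$. This
yields a cycle through $xy$ unless $k=0$ and $C$ is a triangle; but in
that case $C$ would bound an inner face and have no vertex inside. The
new cycle encloses the same faces as the old one, except for the $k+1$
faces at~$v$. It encloses the same vertices, except for $w_1,\dots,w_k$.
By Lemma~\ref{lem:fan}, all its vertices other than $x$ and $y$ are
peaks, so $(\ast)$ holds again.

The number of faces inside $C$ drops in every round, so eventually all
vertices are drawn. Adding the remaining edges of $G$ destroys no obtuse
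path, and Lemma~\ref{lem:obtuse} completes the proof.
\end{proof}

Obtuse paths are defined by strict inequalities. After a small
perturbation, we may therefore assume that the coordinates are rational
and that no three vertices are collinear. In particular, no edge passes
through a vertex or overlaps another edge.

\section{Conclusion}

We have obtained increasing-chord drawings of triangulations and of
downward-triangulated binary cactuses from one extension lemma. Together
with the triangle $xyz$, the fans used for Theorem~\ref{thm:triang} form
a spanning cactus of this kind, so the spanning theorem of~\cite{afg}
appears as a by-product. We have not estimated the radii~$\delta$; for
cactuses, exponential resolution is unavoidable in the worst
case~\cite{npr}. We have also not revisited the other results
of~\cite{npr}, which concern negative examples, planar 3-trees, and the
hyperbolic plane.

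To our knowledge, it is still unknown whether all 3-connected planar
graphs have increasing-chord drawings in~$\mathbb R^2$, and whether
those of triangulations can always be made planar. Our proof suggests
one more question. Is there a graph that has an increasing-chord drawing
but no obtuse drawing?

\end{document}
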